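\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,yhmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathrm{R}}
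\newcommand{\rL}{\mathrm{L}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\sHom}{\underline{\mathcal{H}\mathit{om}}}
\newcommand{\isomap}{\xrightarrow{\ \cong\ }}

\begin{document}

\title[Full faithfulness of the $p$-adic Riemann--Hilbert functor]
{A short proof that the $p$-adic Riemann--Hilbert functor for
$\Dcap$-modules is fully faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wiersig's theorem that the solution functor on a
smooth rigid-analytic variety is fully faithful on all $\cC$-complexes, and in
particular on coadmissible $\Dcap$-modules. A finite bimodule resolution of
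$\Dcap$ reduces the theorem to induced modules, where it becomes Taylor's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Kashiwara~\cite{Ka} and Mebkhout~\cite{Me} showed that a regular holonomic
$\mathcal D$-module on a complex manifold is determined by its complex of
holomorphic solutions. Prosmans--Schneiders~\cite{PS} proved the same for every
perfect complex over the sheaf of infinite-order differential operators, provided
that one remembers the topology of the solutions. Their argument is
Morita-theoretic. It rests on a derived form of Ishimura's theorem~\cite{Is} that
these operators are the continuous endomorphisms of the structure sheaf.

Now let $X$ be a smooth rigid-analytic variety of dimension $d$ over a $p$-adic
field $k$ as in \S\ref{ss:conventions}. Here the infinite-order operators form
the sheaf $\Dcap$ of Ardakov--Wadsley~\cite{AW}. The natural finiteness condition
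on $\Dcap$-modules is coadmissibility, and its derived version is Bode's category
$\D_{\cC}(\Dcap)$ of $\cC$-complexes~\cite{Bo}. A $\cC$-complex need be neither
perfect nor bounded.

Wiersig~\cite{W1} constructed a solution functor with coefficients in an
overconvergent period sheaf and proved it to be fully faithful on $\cC$-complexes.
His proof, the only one we know of, works one radius of convergence at a time. It
uses divided power algebras to obtain an Ishimura-type theorem at each radius, and
Auslander regularity~\cite{Bo2} to deduce a reconstruction theorem at each radius.
These are assembled through homotopy limits and colimits of auxiliary solution
functors. Full faithfulness then takes a second computation of this kind. The
filtered analogue in~\cite{W4} concerns only perfect complexes.

In this article we replace these steps by one computation with induced modules.

\subsection{Main result}

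Let $\nu\colon X_{\proet}\to X$ be the projection from the pro-\'etale site. We
abbreviate Wiersig's overconvergent almost de Rham period sheaves to
$\BB:=\BB_{\pdR}^{\dag}$ and $\OB:=\OB_{\pdR}^{\dag}$. The latter is a
$\nu^{-1}\Dcap$-$\BB$-bimodule. Let $\DD$ be Bode's duality functor.

\begin{introthm}[Wiersig]\label{thm:A}
The triangulated functors
\begin{align*}
  \Sol&\colon\D_{\cC}(\Dcap)^{\op}\to\D(\BB), &
  \cM&\mapsto\R\sHom_{\nu^{-1}\Dcap}(\nu^{-1}\cM,\OB),\\
  \DR&\colon\D_{\cC}(\Dcap)\to\D(\BB), &
  \cM&\mapsto\Sol(\DD\cM)[d]
\end{align*}
are fully faithful.
\end{introthm}

In~\cite{W1} the formula for $\Sol$ is shorthand for a colimit, which we recall in
\S\ref{ss:functors}. We prove Theorem~\ref{thm:A} for that functor, and show that
the formula taken literally gives the same one.

From~\cite{W1} we take only what is needed to state the theorem, namely the
bimodule structure and the functors. Besides standard sheaf theory and perfectoid
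theory, we quote two sets of results, both of which are also quoted in~\cite{W1}.
One is the local form and the cohomology of $\OB$ (Theorem~\ref{thm:periods}). The
other consists of basic properties of $\cC$-complexes (Theorem~\ref{thm:bode}).

\subsection{Proof of Theorem~\ref{thm:A}}

The bimodule $\OB$ defines a functor on right $\Dcap$-modules and a right adjoint:
\begin{equation}\label{eq:adjunction}
  \Phi(\cK):=\nu^{-1}\cK\otimes^{\rL}_{\nu^{-1}\Dcap}\OB,
  \qquad
  \Psi(\cF):=\R\nu_{*}\R\sHom_{\BB}(\OB,\cF).
\end{equation}
Put $\cM^{\vee}:=\R\sHom_{\Dcap}(\cM,\Dcap)$. This is an anti-equivalence from
left to right $\cC$-complexes, so Theorem~\ref{thm:A} follows from the next result.

\begin{introthm}\label{thm:B}
\hfill
\begin{itemize}
  \item[(i)] The unit $\cK\to\Psi\Phi(\cK)$ is an isomorphism for every right
  $\cC$-complex $\cK$.
  \item[(ii)] There is a natural isomorphism $\Phi(\cM^{\vee})\cong\Sol(\cM)$ for
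  every $\cC$-complex $\cM$.
\end{itemize}
\end{introthm}

Both parts are local. On an affinoid with \'etale coordinates $T_1,\dots,T_d$, the
algebra $D$ of sections of $\Dcap$ has a finite resolution by finitely generated
projective bimodules. Hence every complex $K$ of right $D$-modules is built from
the induced complex $K\otimes D$ by finitely many shifts, cones and summands.

So in (i) we only have to treat induced complexes. The sheaf
$\OB\otimes_{\BB}\OB$ is the algebra of convergent power series over $\OB$ in the
variables $1\otimes T_i-T_i\otimes1$, and these exist without passing to a cover.
This computes $\Psi\Phi$ in all degrees at once. The unit becomes the duality
between convergent power series and operators with constant coefficients. For (ii),
the same resolution shows that coadmissible $D$-modules are dualisable.

Several of these ideas have a history. The Morita-theoretic viewpoint is that
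of~\cite{PS,W1}. Differential operators appear as duals of functions near the
diagonal in~\cite[IV, \S16.8]{EGA}. Soor~\cite{So} uses the overconvergent form of
this duality to embed complexes of $\Dcap$-modules with Fr\'echet cohomology into
sheaves on an analytic stack, and (i) can be seen as a period-sheaf counterpart of
his theorem. Our resolution combines the Spencer--Rinehart complex~\cite{Ri} with a
resolution of the diagonal, in the manner of Taylor~\cite{Ta}; see~\cite{PV} for
the Hochschild theory of $\Dcap$. The treatment of metrisable spaces follows
Ben-Bassat--Kremnizer~\cite{BK}, and the criterion for dualisability goes back to
Dold--Puppe~\cite{DP}.

\subsection{Structure of this article}

Period sheaves are treated in \S\ref{s:periods}. In \S\ref{s:functors} we construct
the bimodule resolution and recall the functors. Theorems~\ref{thm:A}
and~\ref{thm:B} are proved in \S\ref{s:main}. Appendix~\ref{s:appendix} contains
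three general lemmas, which do not depend on the other sections.

\subsection{Notations and conventions}\label{ss:conventions}

The field $k$ is complete and discretely valued, of characteristic zero, and its
residue field $\kappa$ is perfect of characteristic $p$. It is finite over
$k_0:=W(\kappa)[1/p]$. We write $C$ for a completed algebraic closure of $k$.

As in~\cite{W1}, all algebras, modules and sheaves take values in the left heart
$\bA$ of the category of ind-Banach spaces over $k_0$. Spaces over $k$ are
regarded as $k$-modules in $\bA$. We refer to~\cite{Sch} and~\cite[\S\S3--4]{Bo}
for this formalism and for the following facts.

The category $\bA$ is a closed symmetric monoidal Grothendieck category with exact
products. Its operations $\otimes$ and $\iHom$ extend the completed tensor product
and the space of bounded maps of Banach spaces over $k_0$. As $k_0$ is discretely
valued, every Banach space has the form $c_0(I)$, and the Banach spaces are compact
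projective generators of $\bA$. By the open mapping theorem, an exact complex of
Banach spaces is exact in $\bA$. Ind-Banach spaces are flat, and so are sheaves of
ind-Banach spaces. In particular all our algebras are flat over $k_0$, so derived
functors of bimodules are compatible with forgetting an action.

An object of $\bA$ is \emph{metrisable} if it is a colimit of Banach spaces over a
\emph{countably directed} set, that is, a preordered set whose countable subsets
have upper bounds. Derived categories are unbounded. An object of $\bA$ and its
constant sheaves have the same name. We write $\R\sHom$ for the sheaf of derived
homomorphisms and $\R\iHom$ for its derived global sections.

For $r\in\NN$, put
\[
  J_r:=k_0\langle Z_1/p^r,\dots,Z_d/p^r\rangle,\qquad
  S_r:=k_0\langle p^r\partial_1,\dots,p^r\partial_d\rangle,
\]
and let $J:=\varinjlim_r J_r$ and $S:=\varprojlim_r S_r$ in $\bA$. The algebra
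$S_r$ acts on $J_r$ by $\partial_i=\partial/\partial Z_i$. This gives an action of
$S$ on $J$ and the pairing
\begin{equation}\label{eq:pairing}
  S\otimes J\to k_0,\qquad \langle s,g\rangle:=(sg)(0).
\end{equation}

An affinoid open $U\subseteq X$ is \emph{small} if it is equipped with an \'etale
map to the torus $\operatorname{Sp}k\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$.
Small affinoids form a basis of $X$. We always write $A:=\cO(U)$, and
$\widetilde U\to U$ is the pro-\'etale covering which adjoins the $p$-power roots
of the $T_i$.

\section{Overconvergent period sheaves}\label{s:periods}

Fix a small affinoid $U$. Let $\mathcal B$ be the class of affinoid perfectoid
objects of $U_{\proet}$ over $\widetilde U_C$. It is a basis of $U_{\proet}$ and
consists of quasicompact quasiseparated (qcqs) objects~\cite[\S\S3--4]{Sc}.

We recall the sheaves of~\cite{W2}. Put $\xi:=p-[p^\flat]$. For $Y\in\mathcal B$
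and $q\geq2$, let $\mathbb A^q(Y)$ be the $p$-adic completion of
$\Ainf(Y)[x]/(p^qx-\xi)$. The Banach algebras $\mathbb A^q(Y)[1/p]$ are the
sections of $\BB_{\dR}^{q,+}$. Over $\widetilde U_C$ one has
\[
  \BB^q:=\BB_{\pdR}^{q}=\BB_{\dR}^{q,+}[1/t][\log t],\qquad
  \BB=\varinjlim\nolimits_q\BB^q,
\]
where $t$ is Fontaine's period and $\log t$ is a polynomial variable. Similarly,
$\OB$ is the colimit of sheaves $\OB^q:=\OB^q_{\pdR}$. It is a sheaf of commutative
ind-Banach algebras over $\nu^{-1}\cO\otimes\BB$.

\begin{thm}[{\cite{W2}; see \S\S1.2.2--1.2.3 there}]\label{thm:periods}
\hfill
\begin{itemize}
  \item[(i)] Over $\widetilde U$ there is an isomorphism of $\BB$-algebras
  $\BB\otimes J\cong\OB$ with $Z_i\mapsto T_i-[T_i^\flat]$.
  \item[(ii)] The canonical morphism $\cO\to\R\nu_*\OB$ is an isomorphism.
\end{itemize}
\end{thm}

By (i), $\OB$ is flat over $\BB$. By (ii) and Tate's acyclicity theorem,
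$\R\Gamma(U,\OB)=A$. For large $q$, the sheaf $\OB^q$ is described over
$\widetilde U$ as $\BB^q\otimes J_q$; see~\cite{W2}, \cite[\S3.1]{W3} and
Remark~\ref{rem:levels}.

The next lemma is a standard consequence of almost acyclicity. It is needed only
because $\cC$-complexes may be unbounded.

\begin{lem}\label{lem:acyclic}
The sheaves $\OB$ and $\OB^q$, for $q$ large, have no higher cohomology on any
$Y\in\mathcal B$.
\end{lem}

\begin{proof}
Cohomology on $Y$ commutes with filtered colimits, and with $-\otimes J$ and
$-\otimes J_q$ by Lemma~\ref{lem:sheaves}(i). So it is enough to treat
$\BB_{\dR}^{q,+}$. Let $G$ be the augmented \v Cech complex of $\mathbb A^q$ for a
finite covering of $Y$ in $\mathcal B$. By Cartan's criterion, it suffices to show
that $G[1/p]$ is exact.

The terms of $G$ are $p$-adically complete and $p$-torsion free, and
$\mathbb A^q(Y)/p=(\widehat{\cO}^+(Y)/p)[x]$. Thus $G/p$ is almost exact
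by~\cite[Lemma 4.10]{Sc}, so its cohomology is killed by
$\varpi:=[(p^\flat)^{1/p}]$. Moreover $\varpi^p=p(1-p^{q-1}x)$ is $p$ times a unit.
For a cocycle $z$ of $G$ we can therefore write
$\varpi z=\mathrm{d}y+\varpi^{p-1}\cdot\varpi z'$ with $z'$ a cocycle. Iterating
and using completeness shows that $\varpi z$ is a coboundary.
\end{proof}

\begin{remark}\label{rem:levels}
There is a second description of $\OB^q$. For $Y=\varprojlim Y_i$ in $\mathcal B$,
let $I_i$ be the kernel of
$\theta\colon R_i:=\cO^+(Y_i)\widehat\otimes_{W(\kappa)}\Ainf(Y)\to\widehat\cO^+(Y)$.
One takes $\varinjlim_iR_i\langle I_i/p^q\rangle$, inverts $pt$, adjoins $\log t$
and sheafifies. We can match the two descriptions only in the colimit over $q$, so
we check that Lemma~\ref{lem:acyclic} also holds for this one.

The ideal $I_i$ is generated by finitely many elements $a\otimes1-1\otimes\tilde a$
with $\theta(\tilde a)=a$: take topological generators $a$ of $\cO^+(Y_i)$, and
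$(a,\tilde a)=(0,\xi)$. Since $\Ainf(Y)/p$ is perfect and
$\varinjlim_j\cO^+(Y_j)/p=\widehat\cO^+(Y)/p$, each generator is congruent modulo
$p$ to the $p$-th power of an element of $I_j$, for $j$ large. As $R_j/I_j$ has no
$p$-torsion, $I_i$ maps into $I_j^p+pI_j$. So $I_i/p^{q+1}$ maps into
$R_j\langle I_j/p^q\rangle$, which gives an inverse of $\OB^q\to\OB^{q+1}$. With
this description we thus have $\OB^q=\OB$, and the lemma applies.
\end{remark}

\begin{prop}\label{prop:projection}
If $V\in\D(\bA)$ has flat cohomology objects, then
$V\otimes A\isomap\R\Gamma(U,V\otimes\OB)$.
\end{prop}

\begin{proof}
Since $\OB$ is flat, the cohomology sheaves of $V\otimes\OB$ are
$\Ho^j(V)\otimes\OB$. By Lemma~\ref{lem:sheaves}(i), Theorem~\ref{thm:periods}(ii)
and Lemma~\ref{lem:acyclic}, they have no higher cohomology on the objects of
$\mathcal B\cup\{U\}$, and their sections over $U$ are $\Ho^j(V)\otimes A$. Now
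apply Lemma~\ref{lem:sheaves}(ii).
\end{proof}

The coordinates $Z_i$ on $\OB$ exist only over $\widetilde U$, but their
differences descend to $U$. We write $Z$ and $Z'$ for the variables in the first
and second factor of $J\otimes J$.

\begin{prop}\label{prop:taylor}
There is a morphism of algebras $\tau\colon J\to\OB\otimes_{\BB}\OB$ on
$U_{\proet}$ which is given by $g\mapsto g(Z'-Z)$ over $\widetilde U$. It induces
an isomorphism
\[
  \OB\otimes J\isomap\OB\otimes_{\BB}\OB
\]
of modules over the first factor $\OB$.
\end{prop}

\begin{proof}
Over $\widetilde U$ we have $\OB\otimes_{\BB}\OB=\BB\otimes J\otimes J$, so the
formula defines $\tau$ there. The induced map is an isomorphism because
$(Z,Z')\mapsto(Z,Z'-Z)$ defines an automorphism of each $J_r\otimes J_r$.

It remains to see that the two pullbacks of $\tau$ to
$\widetilde U\times_U\widetilde U$ agree. They agree on $Z_i$, because
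$[T_i^\flat]$ is a section of $\BB$ and hence $\tau(Z_i)=1\otimes T_i-T_i\otimes1$.
The same automorphism shows that multiplication identifies
$(J\otimes J)/(Z_1'-Z_1,\dots,Z_d'-Z_d)$ with $J$. Consequently two morphisms from
$J$ to a commutative algebra which agree on the $Z_i$ are equal.
\end{proof}

\section{Solution and de Rham functors for $\Dcap$-modules}\label{s:functors}

\subsection{The sheaf $\Dcap$ and a bimodule resolution}

Let $U$ be small, and let $\partial_1,\dots,\partial_d$ be the derivations of $A$
dual to $\mathrm dT_1,\dots,\mathrm dT_d$. By~\cite{AW}, $D:=\Dcap(U)$ is the limit
of the Noetherian Banach algebras
\[
  D_r=\Bigl\{\sum\nolimits_{\alpha\in\NN^d}a_\alpha\partial^\alpha\colon
  a_\alpha\in A,\ p^{-r|\alpha|}a_\alpha\to0\Bigr\}.
\]
Here and whenever $D_r$ occurs, $r$ is sufficiently large. Multiplication gives
$D_r=A\otimes S_r$. So Lemma~\ref{lem:duality} gives $D=A\otimes S$ and an exact
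sequence of $D$-bimodules
\begin{equation}\label{eq:roos}
  0\to D\to\prod\nolimits_rD_r\to\prod\nolimits_rD_r\to0.
\end{equation}

\begin{prop}\label{prop:diagonal}
Let $R$ be $D$ or $D_r$. The $R$-bimodule $R$ has a resolution $L_\bullet$ of
length at most $2d$ whose terms are summands of finite sums of copies of
$R\otimes R$.
\end{prop}

\begin{proof}
Write $R=A\otimes\Sigma$, where $\Sigma$ is $S$ or $S_r$. The relation
$\partial_ia-a\partial_i=\partial_i(a)$ shows that
\[
  \delta_i(y\otimes z):=y\partial_i\otimes z-y\otimes\partial_iz
\]
defines commuting bimodule endomorphisms of $R\otimes_AR$. We claim that their
Koszul complex, augmented by multiplication, is a resolution of $R$.

We have $R\otimes_AR=R\otimes\Sigma=R\otimes_\Sigma(\Sigma\otimes\Sigma)$, and
$\delta_i$ is multiplication by $w_i:=\partial_i\otimes1-1\otimes\partial_i$. So it
suffices to contract the augmented Koszul complex of $w_1,\dots,w_d$ on
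$\Sigma\otimes\Sigma$, linearly over the first factor. Now
$S_r\otimes S_r=S_r\langle p^rw_1,\dots,p^rw_d\rangle$, and the usual contraction
is built from the bounded $S_r$-linear operators $h\mapsto h|_{w_i=0}$ and
$h\mapsto(h-h|_{w_i=0})/w_i$. These are compatible as $r$ varies. Applying
Lemma~\ref{lem:duality} twice gives $S\otimes S=\varprojlim_rS_r\otimes S_r$, so
they also give a contraction for $\Sigma=S$. Thus $R$ has a resolution of length
$d$ by finite sums of copies of $R\otimes_AR$.

Next, $A$ is smooth over $k_0$. So $A\otimes A$ is a regular affinoid algebra, and
$A$ is a regular quotient of codimension $d$. Hence there is a resolution
$Q_\bullet\to A$ of length at most $d$ by finitely generated projective
$A\otimes A$-modules. The augmented complex is a bounded exact complex of
projective left $A$-modules in $\bA$, so it stays exact under $R\otimes_A-$. The
functor $-\otimes_AR=-\otimes\Sigma$ is exact. Therefore
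$R\otimes_AQ_\bullet\otimes_AR$ resolves $R\otimes_AR$ by finitely generated
projective bimodules. Combining the two resolutions by successive mapping cones
gives $L_\bullet$.
\end{proof}

\begin{cor}\label{cor:induced}
Let $R$ be $D$ or $D_r$.
\begin{itemize}
  \item[(i)] Every complex $N$ of $R$-modules, or of sheaves of $R$-modules, has a
  resolution of length at most $2d$ by summands of finite sums of copies of the
  induced complex $R\otimes N$. The same holds for right modules, with $N\otimes R$.
  \item[(ii)] Every finitely generated Banach $D_r$-module $N$ has a resolution of
  length at most $2d$ by finitely generated projective $D_r$-modules.
\end{itemize}
\end{cor}

\begin{proof}
(i) The augmented complex $L_\bullet\to R$ is bounded and exact, and its terms are
flat on either side. So we may take $L_\bullet\otimes_RN$ or $N\otimes_RL_\bullet$.

(ii) The module $D_r\otimes N$ is projective, because $N$ is projective in $\bA$.
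By (i), $N$ has projective dimension at most $2d$ among $D_r$-modules in $\bA$.
Since $D_r$ is a Noetherian Banach algebra, $N$ has a resolution by finite free
modules which is exact in $\bA$. Its $2d$-th syzygy is projective and is a quotient
of a finite free module, hence a summand of one.
\end{proof}

\subsection{The bimodule structure on $\OB$}\label{ss:bimodule}

The $\BB$-linear action of $\nu^{-1}\Dcap$ on $\OB$ is defined
in~\cite[\S3.2]{W1} by the following rule. On a small affinoid, $A\subseteq D$ acts
by multiplication. Over $\widetilde U$, the subalgebra $S\subseteq D$ acts on
$\OB=\BB\otimes J$ through its action on $J$.

\subsection{Definitions of the functors}\label{ss:functors}

The definition in~\cite[\S3.3]{W1} uses the site $X_{\proet}\times\NN^{\op}_{\gg0}$
of pairs $(Y,q)$ with $q$ large. Its coverings are the coverings of $Y$, with $q$
fixed. There are morphisms of sites
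\[
  X_{\proet}\xrightarrow{\ \sigma\ }X_{\proet}\times\NN^{\op}_{\gg0}
  \xrightarrow{\ \lambda\ }X
\]
with composite $\nu$, and $\sigma^{-1}$ takes the colimit over $q$. The sheaves
$\BB^q$ and $\OB^q$ form a sheaf of algebras $\BB^*$ and a
$\lambda^{-1}\Dcap$-$\BB^*$-bimodule $\OB^*$. We have $\sigma^{-1}\BB^*=\BB$, so
that $\rL\sigma^*=\sigma^{-1}$, and $\sigma^{-1}\OB^*=\OB$. The functors are
\begin{equation}\label{eq:sol}
  \Sol(\cM):=\sigma^{-1}\R\sHom_{\lambda^{-1}\Dcap}(\lambda^{-1}\cM,\OB^*),
  \qquad \DR(\cM):=\Sol(\DD\cM)[d],
\end{equation}
where $\DD\cM=\cM^\vee\otimes_{\cO}(\Omega^d)^{-1}[d]$.

\section{Reconstruction and full faithfulness}\label{s:main}

\subsection{$\cC$-complexes}

We use $\cC$-complexes only through the following properties.

\begin{thm}[{\cite[Corollary 5.38, \S8, Theorems 8.12 and 9.17]{Bo}}]\label{thm:bode}
Let $U$ be small.
\begin{itemize}
  \item[(i)] Let $\cM$ be a $\cC$-complex and $M:=\R\Gamma(U,\cM)$. Then
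  $\Dcap|_U\otimes_D^{\rL}M\to\cM|_U$ is an isomorphism, and the $D$-modules
  $\Ho^j(M)$ are coadmissible. Moreover, $\Dcap$ is a $\cC$-complex and
  $\R\Gamma(U,\Dcap)=D$.
  \item[(ii)] Let $M$ be a coadmissible $D$-module. Then
  $M_r:=D_r\otimes^{\rL}_DM$ is a finitely generated Banach $D_r$-module in degree
  zero, and $M=\varprojlim_rM_r$.
  \item[(iii)] The functor $\DD$ preserves $\cC$-complexes, and $\DD^2\cong\id$ on
  them.
\end{itemize}
\end{thm}

By (ii) and Lemma~\ref{lem:metrisable}, coadmissible modules are metrisable.

A \emph{right $\cC$-complex} is the image of a $\cC$-complex under the
side-changing equivalence $\Omega^d\otimes_{\cO}-$. On a small affinoid, this
equivalence comes from the anti-automorphism which fixes functions and sends
$\partial_i$ to $-\partial_i$. So (i) and (ii) also hold for right modules. By
(iii), $\cM\mapsto\cM^\vee$ is an anti-equivalence from $\cC$-complexes to right
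$\cC$-complexes.

\subsection{Theorems}

Recall the adjoint functors $\Phi$ and $\Psi$ from~\eqref{eq:adjunction}.

\begin{thm}[Reconstruction]\label{thm:unit}
The unit $\cK\to\Psi\Phi(\cK)$ is an isomorphism for every right $\cC$-complex $\cK$.
\end{thm}

\begin{thm}[Comparison]\label{thm:comparison}
Let $f\colon\cS\to X$ be a morphism of sites, and let $\cF$ be a sheaf of
ind-Banach $f^{-1}\Dcap$-modules. Suppose that every object of $\cS$ is covered by
objects on which $\cF$ has no higher cohomology. Then the evaluation morphism
\[
  f^{-1}\cM^\vee\otimes^{\rL}_{f^{-1}\Dcap}\cF\to
  \R\sHom_{f^{-1}\Dcap}(f^{-1}\cM,\cF)
\]
is an isomorphism for every $\cC$-complex $\cM$.
\end{thm}

These are proved in \S\ref{ss:unit} and \S\ref{ss:comparison}. We first deduce the
results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B}(i) is Theorem~\ref{thm:unit}. The evaluation morphism for
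$f=\lambda$ and $\cF=\OB^*$ is $\BB^*$-linear. Since $\sigma^{-1}$ commutes with
derived tensor products, we obtain a natural morphism
$\Phi(\cM^\vee)\to\Sol(\cM)$ in $\D(\BB)$. To see that it is an isomorphism, we may
work over an object $(U,q)$ with $U$ small and $q$ large. Coverings do not change
$q$, so Lemma~\ref{lem:acyclic} verifies the hypothesis of
Theorem~\ref{thm:comparison} there. This proves Theorem~\ref{thm:B}(ii).

Taking $f=\nu$ and $\cF=\OB$ instead identifies $\Phi(\cM^\vee)$ with
$\R\sHom_{\nu^{-1}\Dcap}(\nu^{-1}\cM,\OB)$. Hence~\eqref{eq:sol} agrees with the
formula in Theorem~\ref{thm:A}.

By Theorem~\ref{thm:unit}, $\Phi$ is fully faithful on right $\cC$-complexes. So
$\Sol\cong\Phi\circ(-)^\vee$ is fully faithful. By Theorem~\ref{thm:bode}(iii), so
is $\DR$.
\end{proof}

\begin{remark}
For $\cK=\Dcap$, Theorem~\ref{thm:unit} is the isomorphism
$\Dcap\cong\R\nu_*\R\sHom_{\BB}(\OB,\OB)$, which is the second main result
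of~\cite{W1}.
\end{remark}

\subsection{Proof of the Reconstruction Theorem}\label{ss:unit}

Let $U$ be small. For a complex $K$ of right $D$-modules, consider the adjunction
morphism
\[
  u_K\colon K\to\R\iHom_{\BB}(\OB,K\otimes^{\rL}_D\OB),
\]
where the homomorphisms are taken on $U_{\proet}$.

\begin{lem}\label{lem:induced}
If $V\in\D(\bA)$ has metrisable cohomology objects, then $u_{V\otimes D}$ is an
isomorphism.
\end{lem}

\begin{proof}
We have $(V\otimes D)\otimes_D^{\rL}\OB=V\otimes\OB$, which is a complex of
$\OB$-modules. As $\OB$ is flat over $\BB$, extension of scalars and
Propositions~\ref{prop:taylor} and~\ref{prop:projection} give
\begin{equation}\label{eq:main}
\begin{split}
  \R\iHom_{\BB}(\OB,V\otimes\OB)
  &\cong\R\iHom_{\OB}(\OB\otimes_{\BB}\OB,V\otimes\OB)\\
  &\cong\R\iHom(J,\R\Gamma(U,V\otimes\OB))\\
  &\cong\R\iHom(J,V\otimes A).
\end{split}
\end{equation}

We follow $u_{V\otimes D}$ through these isomorphisms. It is adjoint to the tensor
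product of $\id_V$ with the action $D\otimes\OB\to\OB$. After the first two
isomorphisms it is therefore adjoint to $\id_V\otimes\beta$, where $\beta$ is the
composite
\[
  D\otimes J\xrightarrow{\id\otimes\tau}D\otimes(\OB\otimes_{\BB}\OB)
  \to\OB\otimes_{\BB}\OB\to\OB.
\]
The middle arrow is the action on the second factor, and the last one is
multiplication. We compute $\beta$ over $\widetilde U$, using $D=A\otimes S$ and
\S\ref{ss:bimodule}:
\[
  \beta(as\otimes g)
  =a\cdot\bigl(s(\partial/\partial Z')\,g(Z'-Z)\bigr)\big|_{Z'=Z}
  =a\,\langle s,g\rangle.
\]
The second equality comes from an identity of bounded maps $S_r\otimes J_r\to J_r$,
so it is an identity of morphisms.

Thus the composite of $u_{V\otimes D}$ with~\eqref{eq:main} is the morphism
$(V\otimes A)\otimes S\to\R\iHom(J,V\otimes A)$ induced by the
pairing~\eqref{eq:pairing}. The cohomology objects $\Ho^j(V)\otimes A$ of
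$V\otimes A$ are metrisable, so this is an isomorphism by Lemma~\ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
It suffices to show that the unit induces an isomorphism on $\R\Gamma(U,-)$ for
every small $U$. Put $K:=\R\Gamma(U,\cK)$. By Theorem~\ref{thm:bode}(i), we have
$\Phi(\cK)|_U=K\otimes^{\rL}_D\OB$, and the morphism in question is $u_K$.

The complexes on which $u$ is an isomorphism form a triangulated subcategory of
$\D(D^{\op})$ which is closed under summands. The cohomology of $K$ is
coadmissible, hence metrisable. So this subcategory contains $K\otimes D$ by
Lemma~\ref{lem:induced}. It then contains $K$ by Corollary~\ref{cor:induced}(i).
\end{proof}

\subsection{Proof of the Comparison Theorem}\label{ss:comparison}

Let $U$ be small. For $M\in\D(D)$ put $M^\vee:=\R\iHom_D(M,D)$. The evaluation
$\epsilon\colon M\otimes^{\rL} M^\vee\to D$ is a morphism in the derived category
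of $D$-bimodules. For a complex $\cF$ of sheaves of $D$-modules on any site, it
induces
\[
  e_{M,\cF}\colon M^\vee\otimes^{\rL}_D\cF\to\R\sHom_D(M,\cF).
\]
When the site is a point, $\cF$ is simply a complex of $D$-modules.

\begin{prop}\label{prop:dualisable}
Let $M$ be a coadmissible $D$-module. Then $M^\vee$ has cohomology only in degrees
$0,\dots,2d+1$, and $e_{M,\cF}$ is an isomorphism for every site and every $\cF$.
\end{prop}

\begin{proof}
\emph{Step 1: induced modules.} Let $V$ be metrisable. For a $D$-module $N$,
consider
\[
  b_N\colon\R\iHom_D(M,N)\otimes V\to\R\iHom_D(M,N\otimes V).
\]
By Theorem~\ref{thm:bode}(ii) and Corollary~\ref{cor:induced}(ii),
$D_r\otimes_D^{\rL}M$ is represented by a complex $P_r$ of finitely generated
projective $D_r$-modules in degrees $-2d,\dots,0$. Its dual $P_r^*$ is a complex of
Banach spaces in degrees $0,\dots,2d$. For $N=D_r$, both sides of $b_N$ are
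$P_r^*\otimes V$.

For $N=\prod_rD_r$, Lemma~\ref{lem:metrisable}(iii) gives
$N\otimes V=\prod_r(D_r\otimes V)$. So $b_N$ is the morphism
$(\prod_rP_r^*)\otimes V\to\prod_r(P_r^*\otimes V)$, which is an isomorphism by the
same lemma. As $V$ is flat, \eqref{eq:roos} now shows that $b_D=e_{M,D\otimes V}$
is an isomorphism. It also shows that $M^\vee$ is the fibre of an endomorphism of
$\prod_rP_r^*$, which gives the bound on the degrees.

\emph{Step 2: the module $M$ itself.} Since $M$ is metrisable, Step 1 applies to
$V=M$. By Corollary~\ref{cor:induced}(i),
$e_{M,M}\colon M^\vee\otimes_D^{\rL}M\to\R\iHom_D(M,M)$ is an isomorphism.

\emph{Step 3: arbitrary $\cF$.} Let $c\colon k_0\to M^\vee\otimes^{\rL}_DM$
correspond to $\id_M$ under $e_{M,M}$. This means that
\[
  (\epsilon\otimes\id_M)\circ(\id_M\otimes c)=\id_M.
\]
It follows that the endomorphism
$\phi:=(\id_{M^\vee}\otimes\epsilon)\circ(c\otimes\id_{M^\vee})$ of $M^\vee$
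satisfies $\epsilon\circ(\id_M\otimes\phi)=\epsilon$. By the universal property of
$M^\vee$, we get $\phi=\id$.

These two triangle identities persist for constant sheaves on any site. There they
exhibit $M^\vee\otimes_D^{\rL}-$ as right adjoint to $M\otimes-$, with counit
induced by $\epsilon$. The functor $\R\sHom_D(M,-)$ is also right adjoint to
$M\otimes-$, and $e_{M,-}$ is the canonical isomorphism between the two adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We may assume that $X=U$ is small. Put $M:=\R\Gamma(U,\cM)$. By
Theorem~\ref{thm:bode}(i), $\cM=\Dcap\otimes_D^{\rL}M$, and so
$\R\Gamma(U,\cM^\vee)=M^\vee$. As $\cM^\vee$ is a right $\cC$-complex, we also have
$\cM^\vee=M^\vee\otimes_D^{\rL}\Dcap$. The morphism in the theorem is therefore
$e_{M,\cF}$. If $M$ is bounded, it is an isomorphism by
Proposition~\ref{prop:dualisable} and induction on the length of $M$.

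For the general case we bound the source and the target of $e_{M',\cF}$, where $M'$
is any complex with coadmissible cohomology.

Suppose that $M'\in\D^{\leq-n}$. Then $M'^\vee$ and the target lie in
$\D^{\geq n}$. As $\cF$ is flat over $k_0$, Corollary~\ref{cor:induced}(i) gives a
$D$-flat resolution of $\cF$ of length at most $2d$. So the source lies in
$\D^{\geq n-2d}$.

Suppose that $M'\in\D^{\geq n}$, and let $N$ be a $D$-module. By
Proposition~\ref{prop:dualisable}, we have
$\R\iHom_D(\tau_{\leq m}M',N)\in\D^{\leq2d+1-n}$ for every truncation
$\tau_{\leq m}M'$. Now $M'$ is the homotopy colimit of these truncations, and
products in $\bA$ are exact. Hence
\[
  \R\iHom_D(M',N)\in\D^{\leq2d+2-n}.
\]
Taking $N=D$ shows that the source lies in $\D^{\leq2d+2-n}$. If $\cF$ has no
higher cohomology on $Y\in\cS$, then the derived sections of the target over $Y$
are $\R\iHom_D(M',\cF(Y))$. Such $Y$ cover every object, so the target lies in
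$\D^{\leq2d+2-n}$ as well.

These bounds show that, for fixed $j$ and large $n$, the morphism
$\Ho^j(e_{M,\cF})$ does not change when $M$ is replaced by the bounded complex
$\tau_{\geq-n}\tau_{\leq n}M$. It is therefore an isomorphism.
\end{proof}

\appendix

\section{Miscellaneous}\label{s:appendix}

\subsection{Metrisable objects}

For the following lemma, compare~\cite{BK}.

\begin{lem}\label{lem:metrisable}
\hfill
\begin{itemize}
  \item[(i)] Metrisable objects are flat, and a tensor product of two of them is
  metrisable.
  \item[(ii)] The limit of a tower of Banach spaces is metrisable.
  \item[(iii)] If $V$ is metrisable and $(E_n)_{n\in\NN}$ are Banach spaces, then
  $(\prod_nE_n)\otimes V\isomap\prod_n(E_n\otimes V)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because filtered colimits are exact and commute with $\otimes$.

Preorder $\NN^{\NN}$ by eventual inequality. A diagonal argument shows that it is
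countably directed. For $c\in\NN^\NN$, let $E(c)$ be the Banach space of sequences
$(e_n)$ with $e_n\in E_n$ and $\|p^{c_n}e_n\|\to0$. A family of bounded maps
$f_n\colon E\to E_n$ from a Banach space factors through $E(c)$ as soon as
$\|p^{c_n}f_n\|\to0$. Hence $\prod_nE_n=\varinjlim_cE(c)$. If the $E_n$ form a
tower, its limit is the colimit of the closed subspaces of compatible sequences in
the $E(c)$. This proves (ii).

Countable products commute with countably directed colimits in $\bA$, as one sees
by applying $\Hom(E,-)$ for Banach spaces $E$. So in (iii) we may assume that $V$
is a Banach space. Then $E(c)\otimes V$ is the space of sequences $(v_n)$ with
$v_n\in E_n\otimes V$ and $\|p^{c_n}v_n\|\to0$. Taking the colimit over $c$ gives
(iii).
\end{proof}

\begin{lem}\label{lem:duality}
If $V\in\D(\bA)$ has metrisable cohomology objects, then the canonical morphism and
the pairing~\eqref{eq:pairing} give isomorphisms
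\[
  V\otimes S\isomap\R\varprojlim\nolimits_r(V\otimes S_r)
  \isomap\R\varprojlim\nolimits_r\iHom(J_r,V)=\R\iHom(J,V).
\]
\end{lem}

\begin{proof}
The functors $-\otimes S$, $\prod_r(-\otimes S_r)$ and $\prod_r\iHom(J_r,-)$ are
exact and commute with countably directed colimits. Each derived limit is the fibre
of an endomorphism of one of these products. So we may assume first that $V$ is
concentrated in degree zero, and then that it is a Banach space.

Represent $\phi\in\iHom(J_r,V)$ by the series $\sum v_\alpha\partial^\alpha$ with
$\alpha!\,v_\alpha=\phi(Z^\alpha)$. The series which occur are those for which
$p^{-r|\alpha|}\alpha!\,v_\alpha$ is bounded. The space $V\otimes S_r$ consists of
those for which $p^{-r|\alpha|}v_\alpha\to0$. Since the $p$-adic valuation of
$\alpha!$ is at most $|\alpha|$, we get bounded inclusions
\[
  V\otimes S_{r+2}\subseteq\iHom(J_{r+2},V)\subseteq V\otimes S_r.
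\]
So the two towers are pro-isomorphic, which gives the second isomorphism.

Lemma~\ref{lem:metrisable}(iii) and the flatness of $V$ give
$V\otimes S=\varprojlim_r(V\otimes S_r)$. It remains to show that
$\R^1\varprojlim_r\iHom(J_r,V)$ vanishes, and we may check this after applying
$\Hom(E,-)$ for a Banach space $E$. This yields the tower of vector spaces
$\Hom(J_r,V')$ with $V':=\iHom(E,V)$, which is pro-isomorphic to
$(V'\otimes S_r)_r$. The latter is a tower of Banach spaces whose transition maps
have dense image. Its $\R^1\varprojlim$ vanishes by the topological Mittag-Leffler
theorem~\cite[$0_{\mathrm{III}}$, 13.2.4]{EGA}.
\end{proof}

\subsection{Cohomology of sheaves}

\begin{lem}\label{lem:sheaves}
Let $U$ be an affinoid.
\begin{itemize}
  \item[(i)] If $V\in\bA$ is flat, $\cF$ is a sheaf on $U_{\proet}$ and
  $Y\in U_{\proet}$ is qcqs, then $V\otimes\Ho^i(Y,\cF)\cong\Ho^i(Y,V\otimes\cF)$
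  for all $i$.
  \item[(ii)] Let $\cF$ be a complex of sheaves on $U_{\proet}$, and let
  $\mathcal B'$ be a class of objects by which every object can be covered. If the
  cohomology sheaves $\mathcal H^j(\cF)$ have no higher cohomology on any
  $Y\in\mathcal B'$, then $\Ho^j(Y,\cF)=\mathcal H^j(\cF)(Y)$ for all $j$ and all
  $Y\in\mathcal B'$.
\end{itemize}
\end{lem}

\begin{proof}
For a Banach space $E$, the functor $\Hom(E,-)$ from sheaves to abelian sheaves is
exact and has an exact left adjoint. So it commutes with derived sections. These
functors jointly detect isomorphisms. Hence (ii) follows from the same statement
for abelian sheaves~\cite[Tag 0BKZ]{St}. For the same reason, Cartan's
criterion~\cite[Tag 03F9]{St} holds for sheaves with values in $\bA$, and their
cohomology on qcqs objects commutes with filtered colimits.

For (i), we may work on the site of qcqs objects with finite
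coverings~\cite[Proposition 3.12]{Sc}. Its \v Cech complexes involve only finite
products. So the exact functor $V\otimes-$, applied to sections, preserves sheaves
and the vanishing of higher \v Cech cohomology. It is also exact on sheaves. By
Cartan's criterion, it carries an injective resolution of $\cF$ to an acyclic
resolution of $V\otimes\cF$. Taking sections over $Y$ gives (i).
\end{proof}

\end{document}
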